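\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\spx}{\pi^{Sp}(X,x_0)}
\newcommand{\pionex}{\pi_{1}(X,x_0)}
\newcommand{\shape}{\check{\pi}_{1}(X,x_0)}
\newcommand{\scrv}{\mathscr{V}}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Locally acyclic subsets of 3-space and the first shape group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally compact subset of a 3-manifold is locally simply connected whenever it is homologically locally connected in degrees 0 and 1 over some field. The Spanier group of such a set vanishes, and its fundamental group is its first shape group. We deduce that a compact subset of $S^3$ is an absolute neighborhood retract if and only if it is locally connected, its first Betti number is finite, and its complement has Sierpi\'nski's property S.
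\end{abstract}

\section{Introduction}

The fundamental group of a wild space $X$ is much harder to control than its \v{C}ech cohomology. For a compact subset of Euclidean space, the cohomology can be read off from the complement by duality. A loop, in contrast, may contract in every neighborhood of $X$ and still be essential in $X$. Such loops make up the kernel of the homomorphism $\Psi_X:\pionex\to\shape$ to the first shape group. For locally path connected paracompact Hausdorff spaces, Brazas and Fabel \cite{BF} identified this kernel with the Spanier group $\spx$, whose elements are the classes that factor into conjugates of arbitrarily small loops.

One would like to decide, from data that can be computed, whether the small loops of a given space cause any trouble. The Spanier group vanishes for Peano continua that are one-dimensional \cite{EK} or planar \cite{FZ}. The familiar Peano continua for which it does not vanish lie in $\mathbb{R}^3$ \cite{FRVZ,Gr}, and all of them are wild in the sense of homology too. In $\mathbb{R}^4$ there are compacta whose small essential loops are invisible to homology (Example \ref{four}). Our main result, Theorem \ref{main}, says that 3-space has no room for such compacta.

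\medskip
\textit{A locally compact subset of a 3-manifold is locally simply connected ($LC^1$) if and only if it is homologically locally connected in degrees $0$ and $1$ ($lc^1$) over some field.}
\medskip

In particular, $\Psi_X$ is an isomorphism for every connected set of this kind. Hurewicz \cite{Hu} showed that local connectedness in homology implies local connectedness in homotopy for spaces that are assumed to be $LC^1$. By our theorem, that assumption is superfluous in 3-manifolds. For general compacta, local connectedness in \v{C}ech cohomology does not even imply local connectedness in singular homology \cite{EKR}, and this fails already for cohomology 3-manifolds \cite{KR}.

The theorem also determines the absolute neighborhood retracts (ANRs) of 3-space. A set has \textit{property S} if, for each $\epsilon>0$, it is a finite union of connected sets of diameter less than $\epsilon$. By a theorem going back to Schoenflies, a continuum in $S^2$ is locally connected exactly when its complementary domains have property S and form a null family \cite{Wh,Wi}. Borsuk proved that a plane compactum is an ANR exactly when it is locally connected and has finitely many complementary domains, and that the plane absolute retracts are the non-separating Peano continua \cite[Ch.~V]{Bo67}. He also found an acyclic Peano continuum in $\mathbb{R}^3$ without the fixed point property \cite{Bo35}, so the planar criteria do not carry over as they stand. Theorem \ref{anr} gives the three-dimensional criteria.

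\medskip
\textit{A compact set $X\subseteq S^3$ is an ANR if and only if $X$ is locally connected, $b_1(X)$ is finite, and $S^3\sm X$ has property S. A Peano continuum $X\subsetneq S^3$ is an absolute retract if and only if it is unicoherent and its complement is connected and has property S.}
\medskip

The proof uses the \textit{sides} of a closed set $E$, which are the ways of approaching a point of $E$ through the complement. The central step is Theorem \ref{surface}.

\medskip
\textit{If $E$ is $lc^1$ and has neither isolated points nor local cut points, then the sides of $E$ form a 2-manifold.}
\medskip

This is where homology turns into homotopy: a surface is a neighborhood retract, so a singular disk can be pushed out of the complement and into $E$.

The closest earlier work is Wilder's \cite[Chs.~X--XII]{Wi}. He proved that the boundary of a uniformly locally acyclic domain is a generalized manifold, and he found the duality between homological local connectedness of a closed set and property S of its complement. Lemma \ref{channels} and the equivalence of conditions 2 and 3 in Theorem \ref{schoenflies} are essentially his, and we include short proofs. The space of sides is Fox's completion of a spread \cite{Fox}, a form of the Mazurkiewicz boundary. Our computation of its local homology follows the pattern used by Bestvina and Mess for boundaries of groups \cite{BM}, and pushing maps onto a wild surface by an extension theorem is a device used by Bing \cite{Bing}. To our knowledge, the implication from $lc^1$ to $LC^1$ and the resulting descriptions of retracts are new. We do not characterize the subsets of $\mathbb{R}^3$ for which $\Psi_X$ is injective: our condition is sufficient but not necessary (Example \ref{sharp}).

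The sections are arranged as follows.

Section 2 fixes notation and states the classical theorems we use. Section 3 derives two properties of the complement of an $lc^1$ set, and Section 4 uses them to show that the sides form a surface.

Section 5 contains the proof of Theorem \ref{main}, first for sets without local cut points and then in general.

Sections 6 and 7 give the applications, to retracts and to the first shape group respectively, and close with examples showing that the hypotheses are needed.

\section{Preliminaries and Definitions}

All spaces are separable and metrizable. Fix a coefficient field $F$. We write $H^*$ for sheaf (equivalently \v{C}ech) cohomology, $H^*_c$ for cohomology with compact supports, and $H_*$ for singular homology, which is applied only to open subsets of $S^3$ and to pairs of them. For compact $X$, put $b_1(X)=\dim H^1(X;\mathbb{Q})$. A family of sets is \textit{null} if, for each $\epsilon>0$, only finitely many members have diameter greater than $\epsilon$.

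\subsection{Local connectedness}

Let $X$ be locally compact. It is $LC^n$ if every neighborhood $O$ of a point contains a neighborhood $O'$ of that point such that all maps $S^k\to O'$ with $k\leq n$ are null-homotopic in $O$. It is $lc^n$ (over $F$) if every compact neighborhood $K$ of a point contains a compact neighborhood $K'$ of that point such that $\widetilde H^k(K)\to\widetilde H^k(K')$ is zero for $k\leq n$. This condition is written $clc^n_F$ in \cite{Br}.

Both $lc^0$ and $LC^0$ are equivalent to local connectedness, and $LC^n$ implies $lc^n$. The condition $lc^n$ depends only on the characteristic of $F$, so we take $F$ to be a prime field.

\begin{theorem}[Wilder; see {\cite[\S II.17]{Br}}]\label{finite}
If $X$ is $lc^n$ and $K,K'\subseteq X$ are compact with $K'$ in the interior of $K$, then $H^k(K)\to H^k(K')$ has finite rank for $k\leq n$.
\end{theorem}

\begin{remark}\label{continuity}
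Conversely, suppose $K'\subseteq K$ are compact neighborhoods of $x$ and $\widetilde H^k(K)\to \widetilde H^k(K')$ has finite rank. By continuity of cohomology, each class vanishes on some neighborhood of $x$. Hence the restriction becomes zero when $K'$ is made small enough.
\end{remark}

\begin{theorem}[Hurewicz \cite{Hu}, Newman \cite{Ne}]\label{hurewicz}
A locally compact $LC^1$ space that is locally connected in degree $2$ for integral \v{C}ech homology is $LC^2$.
\end{theorem}

\subsection{Duality and homology manifolds}

If $U\subseteq S^3$ is open and $A$ is closed in $U$, there is an isomorphism
\begin{equation}\label{duality}
H^k_c(A)\cong H_{3-k}(U,U\sm A)
\end{equation}
\cite[\S 6.9]{Sp}. It is natural under shrinking $A$, and for $A=U$ it is natural under enlarging $U$. We also use its consequence $\widetilde H^k(K)\cong\widetilde H_{2-k}(S^3\sm K)$ for compact $K\subseteq S^3$, which is Alexander duality.

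The $k$-th \textit{homology sheaf} of a locally compact space is generated by the presheaf $W\mapsto H^k_c(W)^*$, where the star denotes the dual vector space.

\begin{theorem}[Wilder; see {\cite[Theorem V.16.32]{Br}}]\label{wilder}
Let $\Sigma$ be locally compact and of finite cohomological dimension over $F$. If its second homology sheaf is the constant sheaf $F$ and its other homology sheaves vanish, then $\Sigma$ is a 2-manifold without boundary.
\end{theorem}

\subsection{Cyclic elements}

In a locally compact, locally connected space, connected open sets are arcwise connected, and each point has arbitrarily small neighborhoods that are Peano continua. A \textit{true cyclic element} of a Peano continuum $P$ is a subset that is maximal among the nondegenerate connected subsets having no cut point of their own.

\begin{theorem}[Whyburn; see {\cite[Ch.~IV]{Wh}, \cite[\S 52]{Ku}}]\label{cyclic}
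The true cyclic elements of a Peano continuum $P$ are Peano continua and form a null family. Every simple closed curve in $P$ lies in one of them. For each true cyclic element $C$ there is a retraction $P\to C$ that is locally constant on $P\sm C$.
\end{theorem}

\section{Complements of $lc^1$ sets and their properties}

In this section and the next, $M$ is an open subset of $S^3$, $E$ is an $lc^1$ set that is closed in $M$, and $U=M\sm E$. Every locally compact subset of $S^3$ is closed in some such $M$. A \textit{ball} is an open round ball, smaller than a hemisphere, whose closure lies in $M$. We write $B'\Subset B$ when $B'$ is concentric with $B$ and has smaller radius. A component of $U\cap B$ whose closure misses $\partial B$ is a component of $U$.

\begin{lemma}\label{channels}
If $B'\Subset B$, then only finitely many components $V$ of $U\cap B$ satisfy both $V\cap B'\neq\emptyset$ and $\ov V\cap\partial B\neq\emptyset$.
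\end{lemma}

\begin{proof}
Suppose $V_0,V_1,\dots$ are distinct components of this kind. Choose $B'\Subset B_1\Subset B_2\Subset B_3\Subset B$, and put $A=\ov{B}_3\sm B_1$ and $S=\partial B_2$. Each $V_i$ contains a path $\alpha_i$ from $B'$ to $B\sm\ov{B}_3$. For $i\geq1$, form a loop $z_i$ from $\alpha_i$, the reverse of $\alpha_0$, and two connecting paths, one in $B'$ and one in $B\sm\ov{B}_3$. The loops $z_i$ miss $E\cap A$. By Alexander duality and Theorem \ref{finite}, the map
\[H_1(S^3\sm(E\cap A))\to H_1(S^3\sm(E\cap S))\]
has finite rank. So the classes of the $z_i$ in the second group are linearly dependent.

The set $V_j\cap S$ is open and closed in $S\sm E$. It is therefore an oriented surface that is closed as a subset of $S^3\sm(E\cap S)$, and intersection with it defines a linear functional on $H_1(S^3\sm(E\cap S))$. The path $\alpha_i$ crosses $S$ algebraically once, and all of its crossings lie in $V_i$. Thus, for $i,j\geq 1$, the $j$-th functional takes the value $\delta_{ij}$ on $z_i$. This contradicts the linear dependence.
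\end{proof}

The next corollary uses nothing about $E$ beyond the conclusion of Lemma \ref{channels}.

\begin{corollary}\label{null}
The components of $U$ contained in a given compact set $K\subseteq M$ form a null family, and each of them has property S.
\end{corollary}

\begin{proof}
Given $\epsilon>0$, choose finitely many pairs $B_i'\Subset B_i$ with $\diam B_i<\epsilon$ such that the $B_i'$ cover $K$. Let $V\subseteq K$ be a component of $U$ with $\diam V\geq\epsilon$. Then $V$ lies in no $B_i$, so every component of $V\cap B_i$ has closure meeting $\partial B_i$. Hence $V$ is a union of some of the finitely many connected sets that Lemma \ref{channels} provides for these pairs. Both assertions follow.
\end{proof}

\begin{definition}
A locally connected space $E$ is \textit{cut-free} if it has no isolated points and $Q\sm\{p\}$ is connected for every connected open $Q\subseteq E$ and every $p\in Q$.
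\end{definition}

\begin{lemma}\label{acyclic}
Suppose $E$ is cut-free and $B$ is a ball centered at $p\in E$. There is a ball $B'\Subset B$ such that $H_k(U\cap B')\to H_k(U\cap B)$ is zero for all $k\geq1$.
\end{lemma}

\begin{proof}
For any ball $D$, the groups $H_k(U\cap D)$ vanish for $k\geq3$. Since $H^k_c(D)=0$ for $k\leq2$, duality and the exact sequence for compact supports give isomorphisms
\[H_2(U\cap D)\cong H^0_c(E\cap D),\qquad H_1(U\cap D)\cong H^1_c(E\cap D),\]
which are natural under enlarging $D$.

Put $B_0=B$, and write $K_i=E\cap\ov{B}_i$ for the balls chosen below. Choose $B_1\Subset B_0$ so that $H^1(K_0)\to H^1(K_1)$ is zero. Choose a connected open neighborhood $Q\subseteq E\cap B_1$ of $p$ in $E$. Since $p$ is not isolated, there is $B_2\Subset B_1$ with $K_2\subsetneq Q$. The space $Q\sm\{p\}$ is connected, locally connected and locally compact, so its compact subset $T=E\cap\partial B_2$ lies in a continuum $L\subseteq Q\sm\{p\}$. Choose $B'\Subset B_2$ disjoint from $L$.

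A compact open subset of $E\cap B'$ is a proper open and closed subset of $Q$, and so is empty. Thus $H^0_c(E\cap B')=0$, which settles the case $k=2$.

For $k=1$, let $c\in H^1_c(E\cap B')$. This group equals $H^1(K_i,K_i\sm B')$ for $i=0,1,2$. The image of $c$ in $H^1(K_1)$ is the restriction of its image in $H^1(K_0)$, and hence is zero. So $c=\delta\phi$ for a locally constant function $\phi$ on $K_1\sm B'$. This function is constant on $L$, and therefore on $T$. The image of $c$ in $H^1(K_2,T)=H^1_c(E\cap B_2)$ is $\delta(\phi|_T)=0$. Its image in $H^1_c(E\cap B)$ is then zero as well.
\end{proof}

\section{The surface of sides}

\begin{definition}
A \textit{side} at $p\in M$ is a rule $s$ that assigns to each open neighborhood $G\subseteq M$ of $p$ a component $s(G)$ of $U\cap G$, in such a way that $s(G')\subseteq s(G)$ whenever $G'\subseteq G$. Let $Z$ be the set of pairs $(p,s)$ in which $s$ is a side at $p$, and define $e:Z\to M$ by $e(p,s)=p$. For an open set $G\subseteq M$ and a component $V$ of $U\cap G$, put
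\[[G,V]=\{(p,s)\in Z\mid p\in G\text{ and } s(G)=V\}.\]
The \textit{space of sides of $E$} is $\Sigma=e^{-1}(E)$.
\end{definition}

If $(p,s)\in[G,V]\cap[G',V']$, then $[G\cap G',s(G\cap G')]$ is contained in both sets. So the sets $[G,V]$ form a basis for a topology on $Z$. This topology is Hausdorff and second countable, and $e$ is continuous. There is exactly one side at each point of $U$, and we use $e$ to identify the open set $Z\sm\Sigma$ with $U$. With this identification, $[G,V]\cap U=V$. Note also that $e([G,V])\subseteq\ov V$.

\begin{example}
If $E$ is a flat disk, then $\Sigma$ is a 2-sphere and $e$ folds it onto $E$. If $E$ consists of three flat disks sharing a boundary arc, then $\Sigma$ is again a 2-sphere, although $E$ is not a manifold. If $E$ is an arc, then $\Sigma$ is an arc, so local cut points must be excluded in the following theorem.
\end{example}

\begin{theorem}\label{surface}
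If $E$ is cut-free, then $Z$ is locally compact and metrizable, and $\Sigma$ is a 2-manifold without boundary. If, moreover, $V$ is an $F$-acyclic component of $U$ whose closure in $M$ is compact, then $\Sigma_V=\Sigma\cap[M,V]$ is a 2-sphere.
\end{theorem}

The manifold $\Sigma$ may be empty or disconnected. The proof occupies the next three subsections, in which $E$ is assumed to be cut-free.

\subsection{Local compactness of $Z$}

\begin{lemma}\label{compact}
If $V$ is a component of $U\cap G$ and $K\subseteq G$ is compact, then $[G,V]\cap e^{-1}(K)$ is compact.
\end{lemma}

\begin{proof}
Let $(p_n,s_n)$ be a sequence in this set. We may assume $p_n\to q\in K$. Choose balls $\cdots\Subset D_2\Subset D_1\subseteq G$ shrinking to $q$. For fixed $k$ and large $n$, the set $s_n(D_k)$ is a component of $U\cap D_k$ that lies in $V$ and meets $D_{k+1}$. If its closure misses $\partial D_k$, then it is a component of $U$, and so equals $V$. By Lemma \ref{channels}, there are therefore only finitely many possibilities for $s_n(D_k)$.

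Pass to a diagonal subsequence along which, for every $k$, the set $s_n(D_k)$ is eventually a fixed component $V_k$. Then $V_{k+1}\subseteq V_k\subseteq V$. These components determine a side $s$ at $q$ with $s(G)=V$, and the subsequence converges to $(q,s)$. Since $Z$ is second countable, this proves compactness.
\end{proof}

It follows that $Z$ is locally compact. Being Hausdorff and second countable, it is metrizable.

\subsection{The cohomology of $Z$ near $\Sigma$}

Let $j:U\to Z$ be the inclusion. Recall that $R^kj_*F$ is the sheaf on $Z$ generated by $W\mapsto H^k(W\cap U)$.

\begin{lemma}\label{invisible}
The sheaf $j_*F$ is the constant sheaf $F$, and $R^kj_*F=0$ for $k\geq1$. Consequently $H^*(W)\to H^*(W\cap U)$ is an isomorphism for every open $W\subseteq Z$.
\end{lemma}

\begin{proof}
There is nothing to check at points of $U$. The stalk of $R^kj_*F$ at $(p,s)\in\Sigma$ is the direct limit of the groups $H^k(s(B))=H_k(s(B))^*$ over balls $B$ centered at $p$. For $k=0$ it consists of the constants, since $s(B)$ is connected. For $k\geq1$ it vanishes by Lemma \ref{acyclic}, since $H_k(s(B))$ is a direct summand of $H_k(U\cap B)$. The last statement follows from the Leray spectral sequence.
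\end{proof}

For compact $K\subseteq Z$, Lemma \ref{invisible}, the five lemma and \eqref{duality} give
\begin{equation}\label{supports}
H^k(Z,Z\sm K)\cong H^k(U,U\sm K)\cong H^{3-k}_c(K\cap U)^*,
\end{equation}
naturally in $K$. For open $W\subseteq Z$, the group $H^k_c(W)$ is the direct limit of these groups over compact $K\subseteq W$. In particular, $H^k_c(W)=0$ for $k>3$.

\begin{lemma}\label{prozero}
Every open neighborhood $W$ in $Z$ of a point $(p,s)\in\Sigma$ contains an open neighborhood $W'$ of that point such that $H^*_c(W')\to H^*_c(W)$ is zero.
\end{lemma}

\begin{proof}
We may assume $W=[B,V]$, where $B$ is a ball centered at $p$ and $V=s(B)$. Choose $B_2\Subset B_1\Subset B$ so that $V\not\subseteq\ov{B}_2$ and
\begin{equation}\label{small}
\widetilde H^i(E\cap\ov{B}_1)\to\widetilde H^i(E\cap\ov{B}_2)\quad\text{is zero for }i\leq1.
\end{equation}
The sets $K_l=W\cap e^{-1}(\ov{B}_l)$, $l=1,2$, are compact by Lemma \ref{compact}. Put $W'=[B_2,s(B_2)]$, so that $W'\subseteq K_2\subseteq K_1\subseteq W$. The map $H^k_c(W')\to H^k_c(W)$ factors through $H^k(Z,Z\sm K_2)\to H^k(Z,Z\sm K_1)$. By \eqref{supports}, it is enough to show that the restriction
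\begin{equation}\label{restriction}
H^m_c(V\cap\ov{B}_1)\to H^m_c(V\cap\ov{B}_2)
\end{equation}
is zero for $m\leq 3$.

For $m=3$, the target is $H_0(V,V\sm\ov{B}_2)$. This group vanishes because $V$ is connected and not contained in $\ov{B}_2$.

Let $m\leq2$. The set $V\cap\ov{B}_l$ is open and closed in $U\cap\ov{B}_l$, so \eqref{restriction} is a direct summand of the map $H^m_c(U\cap\ov{B}_1)\to H^m_c(U\cap\ov{B}_2)$. Since $\ov{B}_l$ is contractible and meets $E$, we have natural isomorphisms
\[H^m_c(U\cap\ov{B}_l)=H^m(\ov{B}_l,E\cap\ov{B}_l)\cong\widetilde H^{m-1}(E\cap\ov{B}_l).\]
That map is therefore zero by \eqref{small}.
\end{proof}

\subsection{The local homology of $\Sigma$}

\begin{proof}[Proof of Theorem \ref{surface}]
For open $W\subseteq Z$ there is an exact sequence
\begin{equation}\label{les}
H^k_c(W)\to H^k_c(W\cap\Sigma)\to H^{k+1}_c(W\cap U)\to H^{k+1}_c(W).
\end{equation}
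It shows that $H^k_c(W\cap\Sigma)=0$ for $k>3$, so $\Sigma$ has finite cohomological dimension.

Dualize \eqref{les} to obtain an exact sequence of presheaves on $Z$. By Lemma \ref{prozero}, the two outer presheaves have zero stalks at the points of $\Sigma$. By \eqref{duality},
\[H^{k+1}_c(W\cap U)^*\cong H_{2-k}(W\cap U)^*=H^{2-k}(W\cap U),\]
naturally in $W$. Hence the $k$-th homology sheaf of $\Sigma$ is the restriction of $R^{2-k}j_*F$ to $\Sigma$. By Lemma \ref{invisible}, this is the constant sheaf $F$ for $k=2$ and is zero otherwise. Theorem \ref{wilder} shows that $\Sigma$ is a 2-manifold.

Now let $V$ be as in the second statement, and take $W=[M,V]$. This open set is compact by Lemma \ref{compact}, so $\Sigma_V$ is a closed surface. By Lemma \ref{invisible}, $H^*_c(W)=H^*(V)$ is a single copy of $F$ in degree $0$. By duality, $H^*_c(V)$ is a single copy of $F$ in degree $3$. The exact sequence of the pair $(W,\Sigma_V)$ then shows that $\Sigma_V$ has Betti numbers $1,0,1$ over $F$. A connected closed surface of Euler characteristic $2$ is a sphere.
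\end{proof}

\section{Local simple connectivity}

\begin{theorem}\label{main}
A locally compact subset $X$ of a 3-manifold is $LC^1$ if and only if it is $lc^1$ over some field.
\end{theorem}

Only the sufficiency of $lc^1$ needs proof. Both conditions are local, so we may assume $X\subseteq S^3$. We first treat cut-free sets. We then show that it is enough to contract simple closed curves, and we place each of those in a cut-free set.

\subsection{Cut-free sets}

Let $E$, $M$ and $U$ be as in Section 4, with $E$ cut-free. By Theorem \ref{surface}, the closed subset $\Sigma$ of $Z$ is an ANR. Fix a closed neighborhood $N$ of $\Sigma$ in $Z$ and a retraction $\rho:N\to\Sigma$.

\begin{lemma}\label{limit}
Let $V$ be a component of $U\cap G$, where $G\subseteq M$ is open. Suppose points $y_n\in V$ converge in $S^3$ to $q\in E\cap G$. Then $y_n\in N$ and $\rho(y_n)\in[G,V]$ for large $n$, and $e\rho(y_n)\to q$.
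\end{lemma}

\begin{proof}
By Lemma \ref{compact}, every subsequence has a further subsequence that converges in $Z$ to some $z\in[G,V]$ with $e(z)=q$. Then $z\in\Sigma$, so $z$ is interior to $N$ and $\rho(z)=z$. All three assertions follow.
\end{proof}

\begin{lemma}\label{cavities}
Let $\scrv$ be a family of $F$-acyclic components of $U$, all contained in one compact subset of $M$. For every map $g$ from the disk $D^2$ to $E\cup\bigcup\scrv$, there is a map $g':D^2\to E$ that agrees with $g$ on $g^{-1}(E)$ and sends $g^{-1}(V)$ into $\ov V$ for each $V\in\scrv$.
\end{lemma}

\begin{proof}
Let $V\in\scrv$. The set
\[A_V=\{t\in g^{-1}(V)\mid g(t)\in N\text{ and }\rho g(t)\in\Sigma_V\}\]
is closed in $g^{-1}(V)$. Since $\dim g^{-1}(V)\leq2$ and $\Sigma_V$ is a 2-sphere, the map $\rho g:A_V\to\Sigma_V$ extends to a map $h_V:g^{-1}(V)\to\Sigma_V$ \cite[Theorem VI.4]{HW}. Put $g'=eh_V$ on each open set $g^{-1}(V)$ and $g'=g$ on $g^{-1}(E)$.

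To check continuity, let $t_n\to t\in g^{-1}(E)$. It suffices to consider three cases. If all $t_n$ lie in $g^{-1}(E)$, then $g'(t_n)=g(t_n)\to g(t)$. If all $t_n$ lie in a single $g^{-1}(V)$, then Lemma \ref{limit} with $G=M$ shows that $t_n\in A_V$ for large $n$ and $g'(t_n)\to g(t)$. If $t_n\in g^{-1}(V_n)$ with the $V_n$ distinct, then $g'(t_n)$ is within $\diam V_n$ of $g(t_n)$, and $\diam V_n\to0$ by Corollary \ref{null}.
\end{proof}

\begin{proposition}\label{cutfree}
A locally compact, cut-free, $lc^1$ set $E\subseteq S^3$ is $LC^1$. If in addition $E$ is a continuum with $H^1(E)=0$, then $E$ is simply connected.
\end{proposition}

\begin{proof}
Let $B$ be a ball centered at $p\in E$, and take $B'\Subset B$ as in Lemma \ref{acyclic}. Let $\scrv$ be the family of components of $U\cap B'$ whose closures lie in $B'$. Each $V\in\scrv$ is a component of $U$ and of $U\cap B$. Hence $H_k(V)$ injects into $H_k(U\cap B)$, and so $V$ is $F$-acyclic.

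Fix $B_1\Subset B'$. By Lemma \ref{channels}, only finitely many components $V_1,\dots,V_m$ of $U\cap B'$ meet $B_1$ without belonging to $\scrv$. By Lemma \ref{limit}, there is $B_2\Subset B_1$ such that $V_i\cap B_2\subseteq N$ and $e\rho(V_i\cap B_2)\subseteq B$ for all $i$. Define
\[r:B_2\to (E\cap B)\cup\bigcup\scrv\]
to be $e\rho$ on each $V_i\cap B_2$ and the identity elsewhere. This map is continuous at the points of $U$, and Lemma \ref{limit} shows that it is continuous at the points of $E$.

A loop in $E\cap B_2$ bounds a singular disk $g$ in $B_2$. Lemma \ref{cavities}, applied to $rg$, gives a singular disk in $E\cap B$ with the same boundary. Since $E$ is also locally path connected, it is $LC^1$.

For the second statement take $M=S^3$. By Alexander duality, all components of $U$ are $F$-acyclic. A loop in $E$ bounds a singular disk in $S^3$, and hence, by Lemma \ref{cavities}, one in $E$.
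\end{proof}

\subsection{Reduction to simple closed curves}

Call a pair $(O,O')$ of open subsets of $X$ \textit{good} if $O'\subseteq O$ and every simple closed curve in $O'$ is null-homotopic in $O$.

\begin{lemma}\label{curves}
Let $X$ be locally compact and locally connected. Suppose every open neighborhood $O$ of a point contains a neighborhood $O'$ of that point with $(O,O')$ good. Then, for every good pair $(O,O')$, all loops in $O'$ are null-homotopic in $O$. In particular, $X$ is $LC^1$.
\end{lemma}

\begin{proof}
Say that a loop is \textit{graphic} if it lies in a finite graph embedded in $X$. Its image is then a finite connected graph or a point, and the fundamental group of the image is normally generated by simple closed curves. So if $(O,O')$ is good, every graphic loop in $O'$ is null-homotopic in $O$.

We need the following observation. If $\Gamma\subseteq X$ is a finite graph and $a,b$ lie in a connected open set $Q$, then some path in $Q$ from $a$ to $b$ lies in a finite graph containing $\Gamma$. To see this, add $a$ and $b$ to $\Gamma$ and take an arc $A\subseteq Q$ from $a$ to $b$. The components of $\Gamma\cap Q$ are open in $\Gamma$ and closed in $Q$, so $A$ meets finitely many of them, each in a compact set. Starting from $a$, travel inside the current component to its last point on $A$, follow $A$ until it next meets $\Gamma$, and repeat. This reaches $b$ after adding to $\Gamma$ finitely many subarcs of $A$ that meet $\Gamma$ only in their endpoints.

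Now let $(O,O')$ be good and let $\gamma:\partial D^2\to O'$ be a loop. Divide $\partial D^2$ into three equal arcs, bisect these repeatedly, and list all the resulting closed arcs as $I_1,I_2,\dots$. Their chords bound a null sequence of closed triangles $T_1,T_2,\dots$, which have vertices on $\partial D^2$ and cover the open disk in a locally finite way. Choose connected open sets $Q_n$ with $\gamma(I_n)\subseteq Q_n\subseteq O'$ and $\diam Q_n\to0$. Using the observation inductively, extend $\gamma$ over the chords so that the chord of $I_n$ maps into $Q_n$ and any finitely many chords map into a finite graph.

The loops $\gamma|_{\partial T_n}$ are graphic, lie in $O'$, meet the compact set $\gamma(\partial D^2)$, and have diameters tending to $0$. Each is null-homotopic in $O$. By the hypothesis and a Lebesgue number argument, the null-homotopies in $O$ can be chosen with diameters tending to $0$. Use them to extend $\gamma$ over the triangles. The extension is continuous on the open disk. It is continuous at $\partial D^2$ because the triangles and their images form null sequences and each triangle meets $\partial D^2$.
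\end{proof}

\subsection{Removing local cut points}

\begin{lemma}\label{elements}
Let $X$ be locally compact and $lc^1$. Suppose $P\subseteq K\subseteq X$, where $P$ is a Peano continuum, $K$ is compact, and $H^1(K)\to H^1(P)$ is zero. Let $W$ be the interior of $P$ in $X$. Then $C\cap W$ is $lc^1$ and cut-free for every true cyclic element $C$ of $P$.
\end{lemma}

\begin{proof}
Let $r:P\to C$ be the retraction of Theorem \ref{cyclic}. If $L$ is a compact neighborhood in $C$ of $p\in C\cap W$, then $r^{-1}(L)$ is a compact neighborhood of $p$ in $X$. For any smaller compact neighborhood $L'$ in $X$, the restriction $\widetilde H^k(L)\to\widetilde H^k(L'\cap C)$ factors through $\widetilde H^k(r^{-1}(L))\to\widetilde H^k(L')$. So $C\cap W$ is $lc^1$. It has no isolated points, being open in a nondegenerate continuum.

Suppose $Q\subseteq C\cap W$ is connected and open in $C$, and $Q\sm\{p\}$ is the disjoint union of nonempty open sets $Q_1$ and $Q_2$. Choose a map $\psi:X\to[0,1]$ with $\psi(p)=1$ and with compact support in the open set $W\cap r^{-1}(Q)$. Define a real function $\phi$ on $X$ to equal $\psi$ on $r^{-1}(Q_1)$ and $0$ elsewhere.

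The indicator function of $r^{-1}(Q_1)$ is locally constant at each point $y\neq p$ of $W\cap r^{-1}(Q)$. This is clear if $r(y)\neq p$. If $r(y)=p$, then $y\notin C$, and $r$ is constant near $y$. Hence $\phi$ is continuous on $X\sm\{p\}$. Near $p$ its values are either $0$ or close to $1$, so it induces a continuous map $\bar\phi:X\to\mathbb{R}/\mathbb{Z}$.

Take an arc in $Q$ from $Q_1$ to $Q_2$. It passes through $p$ exactly once. Since $C$ has no cut point, we can close it up to a loop with a path in $C\sm\{p\}$. Along this loop, $\phi$ is continuous except for a single jump from $1$ to $0$. Thus $\bar\phi$ has degree $\pm1$ on a loop in $P$, and $H^1(K)\to H^1(P)$ is nonzero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X\subseteq S^3$ be $lc^1$, and let $O$ be an open neighborhood of $x\in X$. Choose compact neighborhoods $L\subseteq P\subseteq K\subseteq O$ of $x$ such that $P$ is a Peano continuum, $L$ lies in the interior $W$ of $P$, and both restrictions
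\[H^1(K)\to H^1(P),\qquad H^1(P)\to H^1(L)\]
are zero. Let $C$ be a true cyclic element of $P$. By Lemma \ref{elements} and Proposition \ref{cutfree}, the set $C\cap W$ is $LC^1$.

Suppose $C\subseteq L$. The restriction $H^1(P)\to H^1(C)$ is zero, and it is onto because $C$ is a retract of $P$. So $H^1(C)=0$, and Proposition \ref{cutfree} shows that $C=C\cap W$ is simply connected.

The true cyclic elements form a null family. Hence some neighborhood of $x$ meets only finitely many of those that are not contained in $L$. Each of these finitely many is closed, and either misses $x$ or is $LC^1$ at $x$. We can therefore choose an open neighborhood $O'\subseteq W$ of $x$ such that, for every true cyclic element $C$, all loops in $C\cap O'$ are null-homotopic in $C$. Every simple closed curve in $O'$ lies in some $C$, so $(O,O')$ is good. By Lemma \ref{curves}, $X$ is $LC^1$.
\end{proof}

\begin{corollary}\label{simply}
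An $lc^1$ continuum $X\subseteq S^3$ with $H^1(X)=0$ is simply connected.
\end{corollary}

\begin{proof}
Apply Lemma \ref{elements} with $P=K=X$. Each true cyclic element is a retract of $X$, so it has $H^1=0$ and is simply connected by Proposition \ref{cutfree}. Thus $(X,X)$ is good. By Theorem \ref{main}, the hypothesis of Lemma \ref{curves} holds, and that lemma finishes the proof.
\end{proof}

\section{Characterizations of retracts in 3-space}

\begin{theorem}\label{clc}
A locally compact subset $X$ of a 3-manifold is an ANR if and only if it is $lc^2$ over some field.
\end{theorem}

\begin{proof}
An ANR is locally contractible, and hence $lc^2$. Conversely, suppose $X$ is $lc^2$. Being an ANR is a local property, so we may assume that $X$ is closed in an open set $M\subseteq S^3$. By Theorem \ref{main}, $X$ is $LC^1$.

Let $B$ be a ball centered at a point of $X$, and put $K=X\cap\ov B$. Choose $B'\Subset B$ so that $H^2(K)\to H^2(K')$ is zero, where $K'=X\cap\ov{B'}$. By Alexander duality, $S^3\sm K$ lies in a single component of $S^3\sm K'$. That component contains $S^3\sm\ov{B'}$. Any other component would lie in $\ov{B'}\sm X$, which is a subset of $S^3\sm K$. So $S^3\sm K'$ is connected.

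It follows that $K'$ has arbitrarily small polyhedral neighborhoods with connected complement, and these have trivial second integral homology. By Theorem \ref{hurewicz}, $X$ is $LC^2$. Since $\dim(M\sm X)\leq3$, Kuratowski's extension theorem \cite[\S 53]{Ku} extends the identity of $X$ to a retraction of a neighborhood in $M$. Thus $X$ is an ANR.
\end{proof}

The next theorem is the analogue, one dimension higher, of Schoenflies' description of plane Peano continua.

\begin{theorem}\label{schoenflies}
For a locally connected compact set $X\subseteq S^3$, the following are equivalent:
\begin{enumerate}
\item $X$ is $LC^1$.
\item $X$ is $lc^1$ over some field.
\item $b_1(X)$ is finite, and the components of $S^3\sm X$ have property S and form a null family.
\end{enumerate}
\end{theorem}

\begin{proof}
(1. $\Leftrightarrow$ 2.) This is Theorem \ref{main}.

(1. $\Rightarrow$ 3.) The set $X$ is $lc^1$ over $\mathbb{Q}$. Apply Theorem \ref{finite} with $K=K'=X$, and Corollary \ref{null} with $K=M=S^3$.

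(3. $\Rightarrow$ 2.) Take $F=\mathbb{Q}$ and $U=S^3\sm X$. Let $B'\Subset B$ be centered at a point of $X$, with radii differing by $\eta$. By Remark \ref{continuity}, it suffices to show that $H^1(X\cap\ov B)\to H^1(X\cap\ov{B'})$ has finite rank. Since $H^1(X\cap\ov B)\cong H^2_c(U\cap\ov B)\cong H_1(U,U\sm\ov B)$, this map is the direct sum of the maps
\[\theta_V:H_1(V,V\sm\ov B)\to H_1(V,V\sm\ov{B'})\]
over the components $V$ of $U$. By Alexander duality, $\bigoplus_V H_1(V)$ has dimension $b_1(X)$.

If $\diam V<\eta$, then either $V$ misses $\ov{B'}$ and the target of $\theta_V$ is zero, or $V\subseteq B$ and the source is $H_1(V)$. These components together contribute rank at most $b_1(X)$.

Finitely many components $V$ remain. Each is a finite union of connected sets of diameter less than $\eta$, and those sets that meet $V\sm\ov B$ miss $\ov{B'}$. So $H_0(V\sm\ov B)\to H_0(V\sm\ov{B'})$ has finite rank. Hence so does $\partial\theta_V$, where $\partial:H_1(V,V\sm\ov{B'})\to H_0(V\sm\ov{B'})$ is the boundary map. The kernel of $\partial$ is a quotient of $H_1(V)$, so $\theta_V$ has finite rank.
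\end{proof}

Recall that a continuum is \textit{unicoherent} if any two subcontinua that cover it have connected intersection. For a Peano continuum $X$, this is equivalent to $b_1(X)=0$ \cite[\S 57]{Ku}.

\begin{theorem}\label{anr}
A compact set $X\subseteq S^3$ is an ANR if and only if $X$ is locally connected, $b_1(X)$ is finite, and $S^3\sm X$ has property S. A Peano continuum $X\subsetneq S^3$ is an absolute retract if and only if $X$ is unicoherent and $S^3\sm X$ is connected and has property S.
\end{theorem}

\begin{proof}
An open set has property S exactly when it has finitely many components and each of them has property S. A compact ANR has finite Betti numbers, so it has finitely many complementary domains. The necessity of the conditions in the first statement now follows from Theorem \ref{schoenflies}.

Conversely, these conditions make $X$ an $LC^1$ space by the same theorem. A sufficiently small closed ball $\ov B$ contains no component of $S^3\sm X$. Then $S^3\sm(X\cap\ov B)$ is connected, and $H^2(X\cap\ov B)=0$. So $X$ is $lc^2$, and Theorem \ref{clc} applies.

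An absolute retract is a contractible ANR, so it satisfies the conditions in the second statement. If $X$ satisfies them, then it is an ANR by the first statement and is simply connected by Corollary \ref{simply}. By Alexander duality, its integral cohomology vanishes in degrees at least $2$. Its homology groups are finitely generated, so it is acyclic. A simply connected acyclic ANR is contractible, and is therefore an absolute retract.
\end{proof}

Theorem \ref{clc} allows one to prove that a set is an ANR using only exact sequences. Here are two instances.

\begin{corollary}
A compact subset $X$ of a 3-manifold is an ANR in each of the following cases:
\begin{enumerate}
\item $X=Y_1\cap Y_2$, where $Y_1$, $Y_2$ and $Y_1\cup Y_2$ are compact ANRs.
\item $X$ is the image of a compact ANR under a map $f$ whose fibers are acyclic in \v{C}ech cohomology over a fixed field.
\end{enumerate}
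\end{corollary}

\begin{proof}
In the first case, let $K$ be a compact neighborhood in $Y_1\cup Y_2$ of a point of $X$. The sequence
\[\widetilde H^k(K\cap Y_1)\oplus\widetilde H^k(K\cap Y_2)\to\widetilde H^k(K\cap X)\to H^{k+1}(K)\]
is exact. Shrinking $K$ once to kill the right term and again to kill the left term kills the middle term. In the second case, the Vietoris--Begle theorem gives $H^*(K)\cong H^*(f^{-1}(K))$ for compact $K\subseteq X$, and we use Theorem \ref{finite} and Remark \ref{continuity}. In both cases $X$ is $lc^2$.
\end{proof}

\section{The first shape group of a subset of 3-space}

For an open cover $\mathscr{U}$ of $X$, let $\pi^{Sp}(\mathscr{U},x_0)$ be the subgroup of $\pionex$ generated by path-conjugates of loops that lie in members of $\mathscr{U}$. The Spanier group $\spx$ is the intersection of these subgroups.

\begin{theorem}\label{shape}
Let $X$ be a connected, locally compact subset of a 3-manifold that is $lc^1$ over some field. Then $\spx=1$ and $\Psi_X:\pionex\to\shape$ is an isomorphism. If $X$ is a compact subset of $S^3$, this group is finitely presented and torsion-free.
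\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\pi^{Sp}(\mathscr{U},x_0)=1$ for some open cover $\mathscr{U}$. Let $\scrv$ be a barycentric refinement of $\mathscr{U}$ by path connected open sets, only one of which contains $x_0$. Brazas and Fabel \cite[Sections 3 and 5]{BF} show that a canonical map from $X$ to the nerve of $\scrv$ is surjective on fundamental groups, and that its kernel is the thick Spanier group of $\scrv$, which lies in $\pi^{Sp}(\mathscr{U},x_0)$. So this map is an isomorphism on fundamental groups. Such covers are cofinal, and hence $\Psi_X$ is an isomorphism.

If $X\subseteq S^3$ is compact, we may take $\scrv$ finite, so $\pionex$ is finitely presented. The canonical map extends over a connected open neighborhood $G$ of $X$ in $S^3$. Thus $\pionex$ embeds in $\pi_1(G,x_0)$, which is torsion-free by a theorem of Papakyriakopoulos \cite{Pa}.
\end{proof}

When the first Betti number is finite, a nontrivial Spanier group therefore forces infinitely many separate channels in the complement.

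\begin{corollary}\label{tubes}
Let $X\subseteq S^3$ be a Peano continuum with $b_1(X)$ finite. If $\spx\neq1$, then there are balls $B'\Subset B$ such that infinitely many components of $B\sm X$ meet $B'$ and have closure meeting $\partial B$.
\end{corollary}

\begin{proof}
Otherwise the conclusion of Lemma \ref{channels} holds, and with it that of Corollary \ref{null}. Theorems \ref{schoenflies} and \ref{shape} then give $\spx=1$.
\end{proof}

\begin{example}\label{sharp}
The Griffiths twin cone $\mathbb{G}\subseteq\mathbb{R}^3$ consists of two cones over the Hawaiian earring, joined at the wild points of their bases. It is a Peano continuum of trivial shape, so it is unicoherent and has connected complement. Its fundamental group is nontrivial \cite{Gr} and equals its Spanier group. Thus property S cannot be omitted from Theorems \ref{schoenflies} and \ref{anr}. The channels of Corollary \ref{tubes} are the gaps between consecutive sheets of a cone.

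The finiteness of $b_1$ cannot be omitted either. The complement of the Hawaiian earring in $S^3$ has property S, because a one-dimensional compactum separates no ball. Finally, a single cone over the earring is contractible but not $lc^1$, so the hypothesis of Theorem \ref{shape} is not necessary for its conclusion.
\end{example}

\begin{example}\label{four}
Theorems \ref{main} and \ref{clc} fail in $\mathbb{R}^4$. Every finite 2-complex is homotopy equivalent to a polyhedron in $\mathbb{R}^4$, by a theorem of Stallings (see \cite{DR}). So there is a compact polyhedron $Q\subseteq\mathbb{R}^4$ that is acyclic over $\mathbb{Z}$ and not simply connected. Attach disjoint shrinking copies of $Q$ to a segment, each at a single point, so that they converge to an endpoint $x$. The resulting Peano continuum is locally polyhedral away from $x$, and $x$ has arbitrarily small compact neighborhoods with trivial reduced cohomology. It is therefore $lc^n$ for all $n$ over every field. It is not $LC^1$, since each copy of $Q$ is a retract.

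The same construction in $\mathbb{R}^3$, with $\mathbb{G}$ in place of $Q$, gives a Peano continuum that satisfies the $lc^1$ condition at $x$ but not the $LC^1$ condition at $x$. So Theorem \ref{main} has no pointwise version: the homological condition is needed on a whole neighborhood.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991), 469--481.

\bibitem{Bing} R. H. Bing, \emph{Retractions onto spheres}, Amer. Math. Monthly 71 (1964), 481--484.

\bibitem{Bo35} K. Borsuk, \emph{Sur un continu acyclique qui se laisse transformer topologiquement en lui m\^eme sans points invariants}, Fund. Math. 24 (1935), 51--58.

\bibitem{Bo67} K. Borsuk, \emph{Theory of Retracts}, PWN, Warsaw, 1967.

\bibitem{BF} J. Brazas and P. Fabel, \emph{Thick Spanier groups and the first shape group}, Rocky Mountain J. Math. 44 (2014), 1415--1444.

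\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{DR} A. N. Dranishnikov and D. Repov\v{s}, \emph{Embeddings up to homotopy type in Euclidean space}, Bull. Austral. Math. Soc. 47 (1993), 145--148.

\bibitem{EKR} K. Eda, U. H. Karimov and D. Repov\v{s}, \emph{On (co)homology locally connected spaces}, Topology Appl. 120 (2002), 397--401.

\bibitem{EK} K. Eda and K. Kawamura, \emph{The fundamental groups of one-dimensional spaces}, Topology Appl. 87 (1998), 163--172.

\bibitem{FRVZ} H. Fischer, D. Repov\v{s}, \v{Z}. Virk and A. Zastrow, \emph{On semilocally simply connected spaces}, Topology Appl. 158 (2011), 397--408.

\bibitem{FZ} H. Fischer and A. Zastrow, \emph{The fundamental groups of subsets of closed surfaces inject into their first shape groups}, Algebr. Geom. Topol. 5 (2005), 1655--1676.

\bibitem{Fox} R. H. Fox, \emph{Covering spaces with singularities}, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 243--257.

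\bibitem{Gr} H. B. Griffiths, \emph{The fundamental group of two spaces with a common point}, Quart. J. Math. Oxford (2) 5 (1954), 175--190.

\bibitem{Hu} W. Hurewicz, \emph{Homotopie, Homologie und lokaler Zusammenhang}, Fund. Math. 25 (1935), 467--485.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, 1941.

\bibitem{KR} U. H. Karimov and D. Repov\v{s}, \emph{On generalized 3-manifolds which are not homologically locally connected}, arXiv:1301.5768.

\bibitem{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.

\bibitem{Ne} M. H. A. Newman, \emph{Local connection in locally compact spaces}, Proc. Amer. Math. Soc. 1 (1950), 44--53.

\bibitem{Pa} C. D. Papakyriakopoulos, \emph{On Dehn's lemma and the asphericity of knots}, Ann. of Math. 66 (1957), 1--26.

\bibitem{Sp} E. H. Spanier, \emph{Algebraic Topology}, McGraw-Hill, 1966.

\bibitem{Wh} G. T. Whyburn, \emph{Analytic Topology}, Amer. Math. Soc. Colloq. Publ. 28, 1942.

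\bibitem{Wi} R. L. Wilder, \emph{Topology of Manifolds}, Amer. Math. Soc. Colloq. Publ. 32, 1949.

\end{thebibliography}

\end{document}
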